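\documentclass[aps,pre,reprint,a4paper,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Fault Tolerance of Random Graphs with respect to Connectivity:\\ Rigorous Theory for Arbitrary Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a uniformly random graph with prescribed degrees is disconnected by independent node failures. For every degree sequence, with no restriction on the largest degree, this probability equals that of an isolated node up to an error exponentially small in the minimum degree. We then prove the mean-field formula of Takabe, Nakano, and Wadayama for semi-dense graphs on $n$ nodes, with vanishing relative error, whenever the mean squared degree is $o(n)$. This condition is also necessary in the critical window if the minimum and average degrees are comparable. The thresholds predicted for regular and scale-free random graphs follow, together with their finite-size scaling forms.
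\end{abstract}

\maketitle

\emph{Introduction.}
A network with unreliable relays is fully functional only if its surviving nodes remain connected. This requirement is much stronger than the survival of a giant component~\cite{Cohen,Callaway}. In the node fault model~\cite{NNW}, its failure probability is called the network breakdown probability. Takabe, Nakano, and Wadayama~\cite{TNW} derived a cavity formula for this probability for an arbitrary degree distribution. They predicted phase transitions in semi-dense graphs, whose average degree is logarithmic in the number of nodes $n$. The prediction was proved for Erd\H{o}s--R\'enyi graphs~\cite{TW}. Its correctness for other ensembles, and the validity of the approximation for unbounded degrees, were posed as open problems in~\cite{TNW}. Related approximations are studied in~\cite{LKV}.

Rigorous work has addressed neighboring questions. For site percolation on graphs with given degrees, the giant component and the surviving degrees are analyzed in~\cite{Fou,Jan,SW}. Connectivity of regular graphs and expanders is treated in~\cite{GHW,BK} for failure probabilities that decay as a power of $n$. Without failures, a line of work~\cite{Wor,FH,GO} led to the theorem of Addario-Berry, Reed, and Yuan~\cite{ARY}. It shows that a random graph with any positive degrees and $m$ edges is connected with high probability if $o(\sqrt m)$ nodes have degree one and $o(m)$ have degree two. This theorem can be applied to the surviving graph, but it does not settle the problem. Surviving hubs may carry far more than $\sqrt m$ leaves, and they correlate the events that different nodes are isolated.

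In this Letter, we resolve both difficulties. We first reduce breakdown to isolation for \emph{all} degree sequences of large minimum degree. We next prove the mean-field formula with an error bound, and show where it ceases to hold. Finally, we apply the results to the ensembles left open in~\cite{TNW}.

\emph{Model Definition.}
Let $k_1\ge\dots\ge k_n$ be the degree sequence of some simple graph, with $n\ge2$. Write $\delta=k_n$, $\Delta=k_1$, and $\av{k^s}=n^{-1}\sum_ik_i^s$. The graph $G$ is uniform in the set $\Omega_n$ of simple graphs with these degrees, and $\partial i$ is the set of neighbors of $i$. Each node independently fails with probability $\epsilon$ and is active with probability $q=1-\epsilon$. The survival graph $H$ is induced on the active nodes. We denote by $P^{(\epsilon)}(G)$ the probability that $H$ is disconnected given $G$, and set $P_{\Omega_n}=\E P^{(\epsilon)}(G)$. A graph with at most one node counts as connected.

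Throughout, $\epsilon\in[\epsilon_0,1-\epsilon_0]$ for a fixed $\epsilon_0>0$. Positive constants $C,c$ may change from line to line. They depend only on $\epsilon_0$ and, where it appears, on a parameter $B\ge1$.

Let $X$ be the number of isolated nodes of $H$. Node $i$ is isolated with probability $\pi_i=q\epsilon^{k_i}$. Define
\begin{equation}
\lambda=\sum_i\pi_i,\qquad P_0=1-\prod_i(1-\pi_i),
\end{equation}
so that $P_0\ge1-e^{-\lambda}\ge\min(1,\lambda)/2$. The strength of hubs is measured by
\begin{equation}
\kappa=\min_{t\in\{1,2,\dots\}}\Big[\frac{t\ln n}{n}+\frac1{n^2}\sum_{j:\,k_j>t}k_j^2\Big].
\end{equation}
In particular, $\kappa\to0$ if $\av{k^2}=o(n)$ or if $\Delta=o(n/\ln n)$.

\begin{theorem}\label{t1}
For every degree sequence,
\[
\Pr(H\text{ is disconnected and }X=0)\le Ce^{-c\delta}.
\]
\end{theorem}

\begin{theorem}\label{t2}
For every $B$ and every degree sequence,
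\[
\E\big|P^{(\epsilon)}(G)-P_0\big|\le C\big(\kappa^{1/4}P_0+n^{-B}\big).
\]
\end{theorem}

\begin{theorem}\label{t3}
(a) For every degree sequence, $P_{\Omega_n}\le P_0+Ce^{-c\delta}$.

(b) If $\av k\le B\delta$, $1/B\le\lambda\le B$, and $\av{k^2}\ge n/B$, then $P_{\Omega_n}\le P_0-c$ for all $n\ge C$.
\end{theorem}

Hence, when $\av k=O(\delta)$ and $\lambda$ stays bounded away from $0$ and $\infty$,
\begin{equation}
P_{\Omega_n}-P_0\to0\quad\Longleftrightarrow\quad\av{k^2}=o(n).\label{iff}
\end{equation}

Theorem~\ref{t1} is optimal up to the constants. Take a star with at least two leaves and a disjoint edge, and add $\delta-1$ nodes adjacent to everything. All graphs with these degrees are isomorphic. With probability $\epsilon^{\delta-1}q^4$, the added nodes fail while the edge, the center, and a specified leaf survive. Then $H$ is disconnected and $X=0$.

\emph{Reduction to Isolated Nodes.}
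We use switchings~\cite{McK}, which replace two edges by two others without changing any degree. Our first lemma is a variant of the bound in~\cite{ARY}. It assumes that most degrees are large, and in return its last term can be made smaller than any power of the size.

\begin{lemma}\label{l1}
There is an absolute constant $L_0$ such that the following holds for integers $L\ge L_0$. Let $F$ be uniform among the simple graphs with given positive degrees on $N$ nodes, at least $0.9N$ of which have degree at least $10L$. If $a_1$ nodes have degree one and $a$ nodes have degree less than $L$, then
\[
\Pr(F\text{ is disconnected})\le\frac{a_1^2+a}{N}+2\Big(\frac LN\Big)^{L/4}.
\]
\end{lemma}

\begin{proof}
Note that $N>10L$, and assume $a_1^2\le N$. Give a node weight $1$, $2$, or $L$ according as its degree is $1$, in $[2,L)$, or at least $L$. Fix a set $U$ of total weight $s$ with $|U|\le N/2$, and an integer $r\le\min(\lceil s/2\rceil,N/100)$. Let $\mathcal F_j$ be the set of graphs with exactly $2j$ edges leaving $U$.

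Take a graph in $\mathcal F_j$ with $j<r$. Choose an ordered edge $(y,x)$ inside $U$ such that $y$ has fewer than $L$ neighbors outside $U$. Each $y$ offers at least its weight minus its number of outside neighbors, so there are at least $s-2j\ge r-j$ choices.

Next choose an ordered edge $(u,v)$ outside $U$ with $u\notin\partial x$ and $v\notin\partial y$. At least $0.38N$ outside nodes have degree at least $10L$ and are not adjacent to $x$. Thus there are at least $3.8LN-2j-LN\ge2LN$ choices.

Replacing $yx,uv$ by $xu,yv$ gives a graph in $\mathcal F_{j+1}$, and each such graph arises in at most $(2j+2)^2$ ways. Therefore
\begin{equation}
\Pr(\mathcal F_0)\le\prod_{j=0}^{r-1}\frac{2(j+1)^2}{(r-j)LN}\le\Big(\frac{2r}{LN}\Big)^r.\label{cut}
\end{equation}

A disconnected $F$ has a component $U$ with $|U|\le N/2$ and $s\ge2$. For sets with $\lceil s/2\rceil>N/100$, take $r=\lfloor N/100\rfloor$. These sets contribute at most $2^NL^{-N/200}\le2^{-N}\le(L/N)^{L/4}$ in total.

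For the other sets, $s\le N/50$, and $r=\lceil s/2\rceil$ bounds (\ref{cut}) by $(2s/LN)^{s/2}$. For any $w>0$, the number of sets of weight $s$ is at most
\[
w^{-s}\exp\big(a_1w+aw^2+Nw^L\mathbf 1_{s\ge L}\big).
\]
Choose the largest $w$ for which each term in the exponent is at most $s$. (If all three vanish, there is no such set.) Since $e^3\sqrt{2/L}\le1/2$ and $1/2-1/L\ge1/4$, the sets of weight $s$ contribute at most
\[
2^{-s}\max\Big\{\frac{a_1}{\sqrt N},\ \sqrt{\frac aN},\ \Big(\frac sN\Big)^{1/4}\mathbf 1_{s\ge L}\Big\}^s.
\]
Sum over $s\ge2$, using that $(s/N)^{s/4}$ decreases for $s\le N/e$.
\end{proof}

The \emph{active degree} of a node is its number of active neighbors. For given $L$, let $Z$ count the active nodes of active degree less than $10L$. If we condition on the active set and on all edges meeting failed nodes, then $H$ is uniform among the graphs with its degree sequence.

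\begin{lemma}\label{l2}
For every degree sequence, the probability that two components of $H$ contain edges is at most $C(\lambda n^{-1/3}+n^{-B})$.
\end{lemma}

\begin{proof}
Fix $L\ge\max(L_0,4B)$ and assume $n$ large. Splitting the sum at degree $C\ln n$ gives
\[
\E Z\le C\sum_i(k_i+1)^{10L}\epsilon^{k_i}\le C\lambda(\ln n)^{10L}+Cn^{-B}.
\]
Except with probability $e^{-cn}$, at least $qn/2$ nodes are active. Condition as above. If $Z\le\sqrt n$, Lemma~\ref{l1} applies to $H$ without its isolated nodes and gives the bound $C(Z/\sqrt n+n^{-B})$. This bound is trivial if $Z>\sqrt n$. Take expectations.
\end{proof}

Lemma~\ref{l2} gives nothing when $\lambda\ge n^{1/3}$, although hubs can make $X=0$ likely even then. The next proof covers this case by exploiting the event $X=0$ itself.

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $\delta$, and hence $n$, is large. Set
\begin{gather*}
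L=\lfloor q\delta/20\rfloor,\qquad r=\lfloor q\delta/10\rfloor,\\
K=\lfloor\delta/2\rfloor,\qquad D=(32/q)\ln n.
\end{gather*}
A \emph{leaf} is an active node with exactly one active neighbor, its \emph{parent}. By the Chernoff bound, node $i$ has active degree less than $10L$ with probability at most $e^{-qk_i/8}$. Together with Markov's inequality and a union bound, this shows that the following hold except with probability $Ce^{-c\delta}$:

(G1) at least $qn/2$ nodes are active, and $Z\le ne^{-q\delta/16}$;

(G2) at least $r+1$ of the nodes $1,\dots,K$ are active, and none of these $K$ nodes is a leaf;

(G3) every leaf has degree at most $D$ in $G$.

Let $\mathcal G$ be the event that (G1)--(G3) hold and $X=0$. A \emph{star} is a component of $H$ that is a single edge or consists of a center and its leaves. Every star has at least two leaves. Let $W(x)$ be the set of failed neighbors of $x$. A star is \emph{plain} if all its leaves have the same set $W$, and \emph{mixed} otherwise. We treat three cases within $\mathcal G$.

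\emph{Case 1: there is no star.}
Let $R$ be the number of parents. We first show that
\begin{equation}
\E[R;\mathcal G]\le(q/\epsilon)D.\label{par}
\end{equation}
The argument is the one used to bound the sensitivity of Boolean formulas~\cite{PPZ,Bop}. Given an outcome in $\mathcal G$ and a parent $u$, let $u$ fail. The isolated nodes are now exactly the former leaves of $u$. So $u$ is one of the at most $D$ neighbors of the first isolated node. The probability of the outcome changes by the factor $\epsilon/q$, which proves (\ref{par}).

If $\delta>D$, then $R=0$ on $\mathcal G$. Otherwise $n\ge e^{q\delta/32}$. In either case, $\E[R;\mathcal G]/\sqrt n\le Ce^{-c\delta}$.

Condition on the active set and on all edges meeting failed nodes or leaves. This determines $R$, $Z$, $\mathcal G$, and the stars. The graph $F$ obtained from $H$ by deleting its leaves is uniform given its degrees. In the present case these degrees are positive, and $H$ is connected if $F$ is. Moreover, $F$ has at least $qn/3$ nodes. At most $R$ of them have degree one, and at most $Z+R$ have degree less than $10L$.

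For $R\le\sqrt n$, Lemma~\ref{l1} bounds the probability that $F$ is disconnected by $C(R/\sqrt n+e^{-c\delta})$. For larger $R$ this bound is trivial. Thus Case 1 contributes at most $Ce^{-c\delta}$.

\emph{Case 2: there is a mixed star.}
Let $Q$ count the ordered pairs $(x,y)$ of nonadjacent leaves with different parents and $W(x)\ne W(y)$. We claim that
\begin{equation}
\E[Q;X=0]\le8\,\E Z\le8ne^{-q\delta/8}.\label{Q}
\end{equation}
Name the members of each unordered pair so that
\[
m:=|W(x)\setminus W(y)|\ge|W(y)\setminus W(x)|.
\]
Then $m\ge1$. Let $u$ be the parent of $y$. For each $w\in W(x)\setminus W(y)$, replace $xw,yu$ by $xu,yw$, and send weight $1/m$ to the resulting outcome. There $y$ is the only isolated node, and $x$ has active degree two.

To reverse the operation, choose $x$ in at most $Z$ ways, which determines $m$. Then choose $u$ in two ways, and $w$ in at most $m+1\le2m$ ways. Each outcome thus receives weight at most $4Z$, proving (\ref{Q}).

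Now take leaves $x,y$ of a mixed star with $W(x)\ne W(y)$, and let $x'$ be the parent of $x$. Choose an ordered edge $(u,v)$ of $H$ outside the star such that $u$ is not a leaf. By (G1), there are at least $n$ choices. Replace $xx',uv$ by $xv,x'u$. This preserves all active degrees and all sets $W$, and the pair $(x,y)$ is now counted by $Q$.

Given the new outcome and $(x,y)$, there are at most two ways to reverse the operation. The node $v$ is the parent of $x$. Either $x'=y$ and $u$ is the parent of $y$, or $x'$ is the parent of $y$ and $u$ is its only active neighbor that is not a leaf. Hence Case 2 has probability at most $2\E[Q;X=0]/n\le Ce^{-c\delta}$.

\emph{Case 3: there is a plain star.}
Fix one, with two leaves $x,y$ and common set $W$. Let $y'$ be the parent of $y$; thus $y'=x$ if the star is an edge. By (G2), we can fix active nodes $u_1<\dots<u_r\le K$ outside the star. Choose $w_1<\dots<w_r$ in $W$, all larger than $K$. At least $k_y-1-K\ge k_y/3$ nodes are eligible, so the number of choices is at least
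\begin{equation}
(k_y/3r)^r\ge3^{r-2}k_y/r.\label{choices}
\end{equation}
For $l=1,\dots,r$ in turn, choose $z_l$ uniformly from $\partial u_l\setminus(\partial w_l\cup\{w_l\})$ in the current graph. Replace $xw_l,u_lz_l$ by $xu_l,w_lz_l$. Finally, let $y'$ fail. For each choice of $(w_l)$, distribute weight $1/k_y$ according to the law of the resulting outcome.

Let $a_l$ be the number of choices of $z_l$, and let $b_l=|\partial w_l\setminus(\partial u_l\cup\{u_l\})|$. Since $k_{u_l}\ge k_{w_l}$, we have $a_l\ge b_l\ge1$, and the switching preserves both numbers. Given $x,u_l,w_l$, a graph therefore has at most $b_l$ predecessors at step $l$. Each reaches it with probability $1/a_l$, so these probabilities sum to at most one.

Before step $l$, the node $u_l$ has no neighbor in the star, so $z_l$ lies outside the star. In the final outcome, $y$ is therefore isolated. Every isolated node either has neighborhood $W\cup\{y'\}$ or is one of the $2r$ nodes $u_l,z_l$.

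To reverse the operation, choose the set $W\cup\{y'\}$ in at most $2r+1$ ways, which determines $k_y$. Choose $y'$ in $k_y$ ways, and decide whether $x=y'$. If not, $x$ is the only active neighbor of $y'$ that is not isolated. The $w_l$ are then the elements of $W\setminus\partial x$, and the $u_l$ are the active neighbors of $x$ among $1,\dots,K$.

Each outcome thus receives weight at most $2(2r+1)$. By (\ref{choices}), each outcome in Case 3 sends at least $3^{r-2}/r$. So Case 3 has probability at most
\[
2(q/\epsilon)\,r(2r+1)\,3^{2-r}\le Ce^{-c\delta}.\qedhere
\]
\end{proof}

\emph{Proof of the Mean-field Formula.}
We need a bound on edge probabilities that tolerates arbitrary hubs. It rests on redistributing the neighbors of two nodes, the move known as a trade in the Curveball sampling algorithm~\cite{Str}.

\begin{lemma}\label{l3}
Let $i\notin T$, and suppose that at least $b>0$ nodes outside $T\cup\{i\}$ have degree at least $k_i$. Then $\Pr(T\subset\partial i)\le\prod_{j\in T}(k_j/b)$.
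\end{lemma}

\begin{proof}
Take $j\in T$, put $T'=T\setminus\{j\}$, and let $v$ be one of the $b$ nodes. Condition on $T'\subset\partial i$. Let $Y$ be the set of nodes outside $T'\cup\{i,v\}$ adjacent to exactly one of $i,v$. Fix $Y$ and all edges other than those between $Y$ and $\{i,v\}$.

Then $Y$ is split uniformly between $i$ and $v$ into parts of fixed sizes. The part of $v$ is at least as large, because $k_v\ge k_i$ and $i$ is adjacent to all of $T'$. If $j\notin Y$, it is adjacent to both nodes or to neither. Hence
\[
\Pr(T\subset\partial i)\le\Pr(T'\subset\partial i,\ v\in\partial j).
\]
Summing over $v$ gives $b\Pr(T\subset\partial i)\le k_j\Pr(T'\subset\partial i)$. Apply induction.
\end{proof}

The next lemma concerns a fixed graph. Its first part is an elementary analogue of the dependency-graph estimate in~\cite{AGG}. Write $E_i$ for the event that $i$ is isolated in $H$, and $X_A$ for the number of isolated nodes in $A$.

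\begin{lemma}\label{l4}
Let the nodes of a fixed graph fail independently with arbitrary probabilities, and put $\pi_i=\Pr(E_i)$. Then
\begin{multline}
\Big|\Pr(X_A=0)-\prod_{i\in A}(1-\pi_i)\Big|\\
\le\sum_{\{i,j\}}\big[\Pr(E_i\cap E_j)+\pi_i\pi_j\big],\label{two}
\end{multline}
where the sum is over pairs in $A$ at distance one or two. For disjoint $A,A'$,
\begin{multline}
\Pr(X_{A\cup A'}=0)\ge\Pr(X_A=0)\prod_{i\in A'}(1-\pi_i)\\
-\sum_{i\in A\cup A'}k_i\pi_i^2.\label{one}
\end{multline}
\end{lemma}

\begin{proof}
Add nodes one at a time. For $i\notin A$, the difference $\Pr(X_{A\cup\{i\}}=0)-(1-\pi_i)\Pr(X_A=0)$ equals
\begin{equation}
\pi_i\Pr(X_A=0)-\Pr(E_i,\ X_A=0).\label{inc}
\end{equation}
If we remove from $A$ the nodes $j$ within distance two of $i$, then (\ref{inc}) vanishes by independence. The removal changes it by at most $\sum_j[\Pr(E_i\cap E_j)+\pi_i\pi_j]$. This gives (\ref{two}).

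Conditioning on $E_i$ amounts to making $i$ active and its neighbors failed. Every isolated node outside $\partial i$ remains isolated under this change. So (\ref{inc}) is at least $-\pi_i\sum_{j\in A\cap\partial i}\pi_j$. Summation and $2\pi_i\pi_j\le\pi_i^2+\pi_j^2$ give (\ref{one}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
At most one node is active with probability at most $Cn^{-B}$. Thus Lemma~\ref{l2} gives
\begin{equation}
\E\big|P^{(\epsilon)}(G)-\Pr(X>0\mid G)\big|\le C(\lambda n^{-1/3}+n^{-B}).\label{red}
\end{equation}
Since $\E X=\lambda$, it follows that $P_{\Omega_n}\le C(P_0+n^{-B})$. We may therefore assume that $\kappa$ is small. As $\kappa\ge(\ln n)/n$, this makes $n$ large.

Put $\eta=\kappa^{1/3}$, and choose $D=C\ln n$ with $n\epsilon^D\le n^{-B}$. Let $A_0=\{i>2\eta n:k_i\le D\}$. Since $\pi_i$ is nondecreasing in $i$,
\begin{equation}
\sum_{i\notin A_0}\pi_i\le2\eta\lambda+n^{-B}.\label{drop}
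\end{equation}
For $i\in A_0$, at least $b=\eta n$ nodes precede $i$ even after any $D+1$ nodes are excluded.

Take distinct $i,i'\in A_0$, with $M$ common neighbors, and put $\theta=q/\epsilon$. Lemma~\ref{l3} gives $\Pr(i\in\partial i')\le D/b\le C\eta$. Given $\partial i'$ with $i\notin\partial i'$, the graph $G-i'$ is uniform given its degrees. Applying Lemma~\ref{l3} to it yields
\begin{align*}
\E[\epsilon^{-M}\mid\partial i']&=\sum_{T\subset\partial i'}\theta^{|T|}\Pr(T\subset\partial i\mid\partial i')\\
&\le\prod_{j\in\partial i'}(1+\theta k_j/b).
\end{align*}
Let $t$ attain the minimum in $\kappa$. The factors with $k_j\le t$ have product at most $e^{\theta Dt/b}\le e^{C\kappa/\eta}$. Expand the remaining product and apply Lemma~\ref{l3} to $i'$. Its mean is at most
\[
\prod_{j:\,k_j>t}(1+\theta k_j^2/b^2)\le e^{\theta\kappa/\eta^2}.
\]
Since $\kappa/\eta^2=\eta$, we obtain $\E[\epsilon^{-M}-1;\ i\notin\partial i']\le C\eta$.

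An adjacent pair contributes $\pi_i\pi_{i'}$ to (\ref{two}). A pair at distance two contributes $\pi_i\pi_{i'}(\epsilon^{-M}+1)\le C\pi_i\pi_{i'}(\epsilon^{-M}-1)$. With $\lambda_A=\sum_{i\in A}\pi_i$, we conclude that for every $A\subset A_0$,
\begin{equation}
\E\Big|\Pr(X_A=0\mid G)-\prod_{i\in A}(1-\pi_i)\Big|\le C\eta\lambda_A^2.\label{pois}
\end{equation}

If $\lambda\le2\ln(1/\eta)$, take $A=A_0$. Equations (\ref{red})--(\ref{pois}) bound the total error by $C\eta\ln^2(1/\eta)P_0+Cn^{-B}$.

Otherwise, choose $A\subset A_0$ with $0\le\lambda_A-\ln(1/\eta)\le1$, which is possible by (\ref{drop}). Then $\Pr(X=0)\le C\eta\ln^2(1/\eta)$ and $1-P_0\le\eta$. Since $X>0$ implies disconnection whenever two nodes are active, the same error bound holds. Finally, $\eta\ln^2(1/\eta)\le C\kappa^{1/4}$.
\end{proof}

We now compare $P_0$ with the cavity formula of~\cite{TNW}, evaluated for the empirical degree distribution:
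\begin{equation}
P^{\rm MF}_{\Omega_n}=1-\Big(1-\frac qn\sum_i(\epsilon+qI_n)^{k_i}\Big)^n.
\end{equation}
Here $I_n$ is the smallest fixed point in $[0,1]$ of
\[
\varphi(I)=\sum_i\frac{k_i}{n\av k}(\epsilon+qI)^{k_i-1}.
\]
Suppose that $\delta\to\infty$ and $\delta=O(\ln n)$. Then $\max_i\pi_i\to0$, so $P_0\sim1-e^{-\lambda}$. Also $\lambda\ge n^{1-B}$ for some $B$.

If $\lambda\ge\ln n$, both $P_0$ and $P^{\rm MF}_{\Omega_n}$ tend to one. Otherwise, consider $I\le n^{-1/2}$. Degrees above $C\ln n$ contribute $O(n^{-B})$ to both sums. For the other degrees, $(\epsilon+qI)^k=(1+o(1))\epsilon^k$ uniformly. Thus $\varphi(n^{-1/2})\le C(\ln n)^2/n$, which forces $I_n\le n^{-1/2}$. It follows that $P^{\rm MF}_{\Omega_n}\sim1-e^{-\lambda}$ in both cases.

If in addition $\kappa\to0$, Theorem~\ref{t2} gives
\begin{equation}
P_{\Omega_n}\sim P^{\rm MF}_{\Omega_n}\sim1-\exp\Big(-q\sum_i\epsilon^{k_i}\Big).\label{main}
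\end{equation}
The ratios tend to one even when the probabilities vanish as a power of $n$. Moreover, $P^{(\epsilon)}(G)/P_{\Omega_n}\to1$ in probability, so (\ref{main}) also describes a single typical network.

\emph{Failure of the Formula due to Hubs.}
When hubs are strong, their states make the conditional mean of $X$ fluctuate. Convexity then raises the probability that $X=0$.

\begin{proof}[Proof of Theorem~\ref{t3}]
For (a), the claim is immediate if $\lambda>\delta$, because $P_0\ge1-e^{-\delta}$. Otherwise, apply Theorem~\ref{t1} and (\ref{one}) with $A=\emptyset$. The error in (\ref{one}) is at most $\lambda\max_{k\ge\delta}k\epsilon^k\le Ce^{-c\delta}$.

For (b), the inequalities $nq\epsilon^{\av k}\le\lambda\le n\epsilon^\delta$ show that $c\ln n\le\delta\le C\ln n$. Put $\beta=1/(8B^2)$, and call $j$ a \emph{hub} if $k_j\ge\beta n/\delta$. There are at most $C\delta^2$ hubs. The nodes $i>n/2$ have degree at most $2B\delta$, so they are not hubs. They carry at least half of $\lambda$.

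Degrees below $4\beta n/\delta$ contribute at most $n^2/(2B)$ to $\sum_jk_j^2$. Hence there is a set $J$ of nodes of degree at least $4\beta n/\delta$ with
\[
\frac1{2B}\le\sum_{j\in J}(k_j/n)^2\le2.
\]
For each hub $j$, set $\alpha_j=\frac12(\delta^{-1}+\mathbf 1_{j\in J}\,k_j/n)$, and set $\alpha_j=0$ for the other nodes. Then $\alpha_j\le1$ and $\sum_j\alpha_j^2\le C$. We claim that for some constant $c_1>0$ and every $i>n/2$,
\begin{equation}
\Pr\Big(\sum_{j\in\partial i}\alpha_j\ge2c_1\Big)\ge c.\label{score}
\end{equation}

Let $\mathcal N$ be the event that fewer than half of the neighbors of $i$ are hubs. Outside $\mathcal N$ the sum is at least $1/4$, so we may assume $\Pr(\mathcal N)>1/2$. For $j\in J$, either $\Pr(j\in\partial i)\ge1/4$ or $\Pr(\mathcal N,\ j\notin\partial i)\ge1/4$.

For a graph in the latter event, choose a non-hub $y\in\partial i$ and a node $z\in\partial j\setminus(\partial y\cup\{y\})$. There are at least $(\delta/2)(k_j/2)$ choices. Replace $iy,jz$ by $ij,yz$. This can be reversed in at most $n\av k\le B\delta n$ ways. In both cases, therefore, $\Pr(j\in\partial i)\ge k_j/(16Bn)$.

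Thus $\sum_{j\in J\cap\partial i}k_j/n$ has mean at least $1/(32B^2)$. By Lemma~\ref{l3} with $b=n/3$, its second moment is at most $38$. The Paley--Zygmund inequality proves (\ref{score}).

Let $T$ contain each hub independently with probability $1/2$. Let $A$ be the set of nodes $i>n/2$ satisfying
\[
\sum_{j\in\partial i\cap T}\alpha_j\ge c_1,\qquad|\partial i\cap T|\le\tfrac34k_i.
\]
By (\ref{score}), the symmetry between $T$ and the remaining hubs, and the Chernoff bound, each $i>n/2$ lies in $A$ with probability at least $c$. Hence $\E\lambda_A\ge c$.

Now fix $G$ and $T$. For $i\in A$, let $\pi_i^T\le\epsilon^{k_i/4}$ be the probability of $E_i$ given the states in $T$. Put $\Lambda=\sum_{i\in A}\pi_i^T$, so that $\E\Lambda=\lambda_A$. Apply (\ref{one}) conditionally on these states, starting from the empty set. This gives
\begin{equation}
\Pr(X_A=0)\ge\E e^{-\Lambda}-o(1),\label{mix}
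\end{equation}
uniformly in $G$ and $T$.

To show that $\Lambda$ fluctuates, let $g=\prod_{j\in T}g_j$, where $g_j=1-q\alpha_j$ if $j$ fails and $g_j=1+\epsilon\alpha_j$ otherwise. Then $g\ge0$, $\E g=1$, and $\E g^2=\prod_{j\in T}(1+\epsilon q\alpha_j^2)\le C$. Furthermore,
\[
\E[g\Lambda]=\sum_{i\in A}\pi_i\prod_{j\in\partial i\cap T}(1-q\alpha_j)\le e^{-qc_1}\lambda_A.
\]
Thus $\E[g(\lambda_A-\Lambda)_+]\ge c\lambda_A$, where $x_+=\max(x,0)$. The Cauchy--Schwarz inequality yields $\E(\lambda_A-\Lambda)_+^2\ge c\lambda_A^2$. Since $e^x\ge1+x+x_+^2/2$,
\[
\E e^{-\Lambda}\ge e^{-\lambda_A}(1+c\lambda_A^2).
\]
Insert this into (\ref{mix}), and add the nodes outside $A$ by (\ref{one}). Averaging over $G$ and $T$ gives $\Pr(X=0)\ge e^{-\lambda}(1+c)-o(1)$. As $e^{-\lambda}\ge e^{-B}$ and $P_0\ge1-e^{-\lambda}$, Theorem~\ref{t1} completes the proof.
\end{proof}

For example, take about $(\ln n)^2$ nodes of degree about $n/\ln n$, and give the rest degree $\lceil\ln n\rceil$. Then $\av{k^2}$ is of order $n$, and the cavity formula has an error of order one in the critical window. The sufficient condition $\Delta=o(n/\ln n)$ therefore cannot be weakened to $\Delta=O(n/\ln n)$.

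\emph{Asymptotic Analysis and Finite-Size Effects.}
We turn to the two ensembles left open in~\cite{TNW}, with $\av k\sim d\ln n$ for a constant $d>0$.

\emph{(i) Regular random graphs.}
If all degrees equal $k$, then $\kappa\to0$, and (\ref{main}) reads
\begin{equation}
P_{\Omega_n}\sim1-\exp[-n(1-\epsilon)\epsilon^k].
\end{equation}
This proves the predicted threshold $\epsilon^\ast=e^{-1/d}$. Below it, $P_{\Omega_n}\sim n(1-\epsilon)\epsilon^k$. For fixed real $x$,
\begin{equation}
\ln\epsilon=\frac{x-\ln[n(1-\epsilon^\ast)]}{k}\ \Longrightarrow\ P_{\Omega_n}\to1-e^{-e^x}.
\end{equation}
The transition thus has a Gumbel profile and a width of order $1/\ln n$.

\emph{(ii) Scale-free networks.}
Draw the degrees independently from $p_n(k)\propto k^{-\gamma}$ on $\tilde k\le k<n$, conditioned on forming the degree sequence of a simple graph. Here $\gamma>2$ is fixed and $\tilde k\sim\frac{\gamma-2}{\gamma-1}d\ln n$. No structural cutoff is imposed.

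Before conditioning, $\E\av{k^2}=O(\tilde k^{\gamma-1}\sum_{k<n}k^{2-\gamma})=o(n)$. So $\kappa\to0$ in probability. Since $p_n(\tilde k+j)\sim(\gamma-1)/\tilde k$ for fixed $j$, dominated convergence gives $\E\lambda\sim(\gamma-1)n\epsilon^{\tilde k}/\tilde k$. Also $\mathrm{Var}\,\lambda\le\epsilon^{\tilde k}\E\lambda$, so $\lambda/\E\lambda\to1$ in probability.

The conditioning event has probability tending to $1/2$, so it preserves these limits. Indeed, the degree sum is even with probability tending to $1/2$. With high probability, $\Delta=o(n)$ and the $\Delta$ largest degrees sum to $o(n\tilde k)$, because $\gamma>2$. Then $\sum_{i\le s}k_i\le(n-s)\min(\tilde k,s)$ for $s\le\Delta$, and $\sum_{i\le s}k_i\le s(s-1)$ for $s>\Delta$. These bounds imply the Erd\H{o}s--Gallai inequalities~\cite{EG}.

Equation (\ref{main}) now gives, in probability over the degrees,
\begin{equation}
P_{\Omega_n}\sim1-\exp\big[-(\gamma-1)n\epsilon^{\tilde k}/\tilde k\big].
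\end{equation}
This proves the predicted threshold $\epsilon^\ast=e^{-(\gamma-1)/[(\gamma-2)d]}$ for every $\gamma>2$. In the critical window,
\begin{equation}
\ln\epsilon=\frac{x-\ln[(\gamma-1)n/\tilde k]}{\tilde k}\ \Longrightarrow\ P_{\Omega_n}\to1-e^{-e^x}.
\end{equation}
The window lies above $n^{-1/\tilde k}$ by an amount of order $\ln\ln n/\ln n$, which exceeds its width.

\emph{Comparison of Reliability.}
Regular graphs were found in~\cite{TNW} to be the most reliable of three ensembles. Convexity gives $\lambda\ge nq\epsilon^{\av k}$. Hence every degree sequence with $\av k=O(\ln n)$ and $\kappa\to0$ satisfies
\[
P_{\Omega_n}\ge(1-o(1))\big[1-\exp(-nq\epsilon^{\av k})\big].
\]
Semi-dense regular graphs attain this bound, so they are asymptotically optimal in this whole class.

Some condition on hubs is needed here. Let $h$ nodes have degree $n-1$ and all others degree $h$. Then $\av k<2h$, while $P_{\Omega_n}\le\epsilon^h$. For $h\sim(d/2)\ln n$, this network stays connected with high probability for every fixed $\epsilon<1$.

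\emph{Summary and Discussion.}
For all degree sequences with diverging minimum degree, isolated nodes are asymptotically the only cause of network breakdown. In semi-dense graphs without strong hubs, the cavity formula is exact to leading relative order. Equation (\ref{iff}) locates the boundary of its validity when the minimum and average degrees are comparable. Beyond that boundary, the formula overestimates the breakdown probability in the critical window. The proofs do not require the graph to be locally tree-like.

The constants have not been optimized, so our bounds are asymptotic statements and not numerical guarantees at small $n$. Two questions remain. One is the limiting breakdown probability when $\av{k^2}$ is of order $n$ or larger, which Theorem~\ref{t1} reduces to the study of isolated nodes. The other is the regime in which $\epsilon$ tends to zero or one with $n$.

\end{document}
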